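\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\oD}{\overline D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\taue}{\tau_{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Reflecting Brownian motion in thin domains:\\ a geometric criterion for explosion}
\author{Claude}
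\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the thin unbounded domains in which oblique reflection can send a driftless diffusion to infinity in finite time. The dimension and the topology are arbitrary; the domain is required to have a slowly varying local width $\rho$ and to be regular at that scale. Some uniformly oblique reflection field causes explosion if and only if the metric $\rho(x)|\ud x|$ is incomplete, and then fields arbitrarily close to the conormal cause it almost surely. In the complete case, under a mild growth condition, distance in this metric grows at most linearly in time for every field, and at a linear rate for some almost conormal field. The fields are found by prescribing an occupation density and solving for the reflection. This construction needs no bound on the curvature of the boundary, and gives explosion even in convex domains.
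\end{abstract}

\section{Introduction}

We ask in which unbounded domains oblique reflection can make Brownian motion \emph{explode}, i.e., reach infinity in finite time, and how fast reflection can drive the process when explosion is impossible. Normal reflection never causes explosion in a Euclidean domain: the process is symmetric and volumes grow at most polynomially, so the volume test applies~\cite{gri,sturm}. Menshikov, Mijatovi\'c and Wade~\cite{mmw} discovered that oblique reflection behaves differently. They consider a horn $\{(x,y):|y|\le b(x)\}$ and a reflection field whose axial and inward radial components converge to positive constants. The process then explodes precisely when $\int^\infty b<\infty$; otherwise $\int_0^{X_t}b$ grows linearly, $X$ being the axial coordinate. Our aim is to find the geometric condition behind this integral test.

The horn has since been studied in detail. Fluctuations are treated in~\cite{msw}, random time changes in~\cite{mv}, and asymptotically normal reflection in~\cite{bmw}, which extends~\cite{pinsky}. These works concern rotationally symmetric domains, where Lyapunov functions can be written down in axial and radial coordinates. For general unbounded domains there are sufficient conditions for non-explosion, under uniform smoothness~\cite{sv}, for normal reflection~\cite{hmy}, and for perturbed divergence forms~\cite{tt}. As far as we know, no necessary and sufficient condition has been available beyond horns.

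Here is an informal account of the result; precise assumptions are in Section~\ref{sec:model}. Let $D\subset\R^d$ be a domain whose width near the point $x$ is about $\rho(x)$, where $\rho$ varies slowly. It could be a tube, a branching network of tubes, a thin layer, or the complement of a cloud of obstacles. Brownian motion in $D$ collects boundary local time at a rate of order $1/\rho$. A reflection field with a tangential part of size $\eps$ should therefore be able to move it at speed about $\eps/\rho$, so that following a path $\gamma$ takes a time proportional to $\int_\gamma\rho\,\ud s$. Let $\Lambda(x)$ be the infimum of this integral over paths in $D$ from a fixed point to $x$. The heuristic suggests that
\begin{itemize}
\item[(i)] explosion is possible exactly when some path to infinity has $\int_\gamma\rho\,\ud s<\infty$; and
\item[(ii)] if there is no such path, the fastest possible escape is $\Lambda(Z_t)\asymp t$.
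\end{itemize}
Thus the survival of all obliquely reflecting Brownian motions should be equivalent to completeness of the metric $\rho(x)|\ud x|$, in the manner of the Hopf--Rinow theorem. We prove (i) and (ii) in Theorem~\ref{thm:main}, and show that an arbitrarily small tangential part is enough.

The difficult step is to produce the fast processes. The push acts only on the boundary and only along it, the walls may be transverse to the desired direction, and the process must be kept out of side branches. Moreover, changing the push changes where the process meets the boundary. We therefore reverse the problem: we choose the Green function first, and then find the reflection. Suppose that $J$ is a unit flow from a source to infinity, and that a function $m>0$ and an antisymmetric matrix field $A$ satisfy
\[
\Div(mI+A)=-2J .
\]
Then $m$ dominates the Green function of Brownian motion reflected along $n+An/m$, where $n$ is the inward normal. If $m$ is integrable, the lifetime has finite mean. The main point is that in a thin domain this equation can be solved with $m$ close to any slowly varying function much larger than $\rho|J|$, and with $|A|$ much smaller than $m$.

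\section{Model and main results}\label{sec:model}

Let $d\ge2$, and let $D\subset\R^d$ be an unbounded connected open set with smooth boundary; `smooth' always means $C^\infty$. Write $n$ for the inward unit normal, $h(x)$ for the distance from $x$ to $\partial D$, $B(x,r)$ for the open ball, and $|\cdot|$ for the Euclidean norm, the operator norm or Lebesgue measure. Paths are locally Lipschitz, and $\ud s$ is arc length. We study
\begin{equation}\label{eq:sde}
Z_t=z+\int_0^t\Sigma^{1/2}(Z_s)\,\ud W_s+\int_0^t\phi(Z_s)\,\ud L_s,\qquad 0\le t<\taue,
\end{equation}
where $W$ is a Brownian motion in $\R^d$, $Z$ takes values in $\oD$, and $L$ is continuous, non-decreasing, and grows only when $Z\in\partial D$. The explosion time $\taue$ is the limit of the exit times from $B(0,r)$ as $r\to\infty$. Our assumptions on the coefficients are the following.
\begin{description}
\item[(C)] The matrix field $\Sigma$ is smooth and symmetric on $\oD$, with eigenvalues in $[\kappa^{-1},\kappa]$.
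\item[(V)] We have $\phi=\Sigma n+\psi$, where $\psi$ is a bounded smooth field tangent to $\partial D$.
\end{description}
We call $\sup|\psi|$ the \emph{obliqueness} of $\phi$. When $\Sigma=I$ it is the tangent of the largest angle between $\phi$ and $n$. Any bounded smooth field with $\inf\langle\phi,n\rangle>0$ satisfies (V) after multiplication by a positive function, which changes $L$ but not $Z$. Equation~\eqref{eq:sde} has a unique strong solution (Appendix~\ref{sec:app}), whose law we denote by $\P_z$.

The geometry is described by a smooth function $\rho:\oD\to(0,\infty)$, the \emph{width}. The next assumptions say that $\partial D$ is regular at scale $\rho$, that $D$ is thin at scale $\rho$, and that the data vary slowly at that scale.
\begin{description}
\item[(D$_1$)] The gradient of $\rho$ is bounded. For each $z\in\partial D$, the balls of radius $\rho(z)$ centred at $z+\rho(z)n(z)$ and $z-\rho(z)n(z)$ lie in $D$ and in $\R^d\setminus D$, respectively.
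\item[(D$_2$)] There are $A_0\ge1$ and $\theta>0$ such that $|B(x,A_0\rho(x))\setminus D|\ge\theta|B(x,A_0\rho(x))|$ for all $x\in\oD$.
\item[(D$_3$)] We have $|\nabla\rho(x)|+\rho(x)|\nabla\Sigma(x)|\to0$ as $|x|\to\infty$ in $\oD$.
\end{description}

Fix $o\in D$, and set
\[
\Lambda(x):=\inf\Bigl\{\int_\gamma\rho\,\ud s:\ \gamma\text{ is a path in $\oD$ from $o$ to $x$}\Bigr\}.
\]
Call $D$ \emph{incomplete} if some path $\gamma$ in $\oD$ tending to infinity has $\int_\gamma\rho\,\ud s<\infty$, and \emph{complete} otherwise. This is metric completeness of $\oD$ for the length metric $\rho\,\ud s$. In the complete case the sets $\{\Lambda\le R\}$ are compact, and there is a geodesic ray from $o$, by the Hopf--Rinow--Cohn-Vossen theorem~\cite[\S2.5]{bbi}.

\begin{theorem}\label{thm:main}
Suppose that \textup{(C)}, \textup{(D$_1$)}, \textup{(D$_2$)} and \textup{(D$_3$)} hold.
\begin{itemize}
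\item[(i)] If $D$ is incomplete, then for every $\eps>0$ there is a field of obliqueness at most $\eps$ such that $\P_z(\taue<\infty)=1$ for all $z\in\oD$. If $\Sigma$ is constant, the field can be chosen so that $\E_z\taue<\infty$ for all $z\in D$.
\item[(ii)] If $D$ is complete, then $\P_z(\taue=\infty)=1$ for every field satisfying \textup{(V)} and all $z\in\oD$. Suppose in addition that, for some $\eta\in(0,1)$,
\begin{equation}\label{eq:growth}
\sup_{\oD}\ \rho^2(1+\Lambda)^{\eta-1}<\infty .
\end{equation}
Then for every such field there is a constant $C<\infty$ with
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\Lambda(Z_t)/t\le C,\quad\text{$\P_z$-a.s., for all $z\in\oD$,}
\end{equation}
and for every $\eps>0$ there are a field of obliqueness at most $\eps$ and $c>0$ with
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\Lambda(Z_t)/t\ge c,\quad\text{$\P_z$-a.s., for all $z\in\oD$.}
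\end{equation}
\end{itemize}
\end{theorem}

We deduce part (i) from a result that makes no quantitative demand on the boundary. It uses only the following form of thinness, for a smooth positive function $\rho$ on $\oD$.
\begin{description}
\item[(T)] For each $x\in\oD$ there is $r\in(0,\rho(x)]$ with $|B(x,r)\setminus D|\ge\theta|B(x,r)|$.
\end{description}

\begin{theorem}\label{thm:rough}
For every $\eps>0$ there is $\delta=\delta(d,\kappa,\theta,\eps)>0$ with the following property. Suppose that \textup{(C)} and \textup{(T)} hold, and that
\begin{equation}\label{eq:slow}
|\nabla\rho|+\rho|\nabla\Sigma|\le\delta\quad\text{on }\oD.
\end{equation}
If some path $\gamma$ in $D$ tending to infinity has $\int_\gamma\rho^{d+1}h^{-d}\,\ud s<\infty$, then there is a field of obliqueness at most $\eps$ such that $\E_z\taue<\infty$ for all $z\in D$.
\end{theorem}

\begin{remarks}
(a) In particular, under the hypotheses of Theorem~\ref{thm:main}, the existence of an explosive field depends neither on $\Sigma$ nor on the (positive) obliqueness allowed. There is no restriction on the topology of $D$ or on its number of ends, and its local shape need not converge.

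(b) Non-explosion and~\eqref{eq:upper} are proved without (D$_2$) and (D$_3$). Every smooth domain satisfies (D$_1$) for some $\rho$, so this sufficient condition for non-explosion applies to all smooth domains.

(c) Since $|\nabla(\rho^2)|\le C\rho$, we always have $\rho^2\le C(1+\Lambda)$. Condition~\eqref{eq:growth} asks for slightly more. For horns it follows from the sub-linear growth assumed in~\cite{mmw}: see \cite[Lemma~5.7]{mmw}.

(d) Theorem~\ref{thm:main} classifies domains. It does not decide whether a given field in an incomplete domain is explosive, and it does not identify the best constants in~\eqref{eq:upper} and~\eqref{eq:lower}. For horns with convergent data the exact rate is given in~\cite[Theorem~2.2]{mmw}.
\end{remarks}

In the examples we take $\Sigma=I$.

\begin{example}[Horns and layers]
Consider a smooth horn $\{(x,y):x>0,\ |y|<b(x)\}$ with $b'\to0$ and $bb''$ bounded at infinity. For large $x$ we may take $\rho$ to be a small multiple of $b(x)$, and then $\Lambda\asymp\int_0^xb$. So if $\int^\infty b=\infty$, no field of bounded obliqueness is explosive, however it oscillates. The same choice of $\rho$ works for the layer
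\[
\Bigl\{(x_1,x_2,y)\in\R^3:|y|<\frac{1+x_2^2}{1+x_1^2+x_2^2}\Bigr\},
\]
which is incomplete because of the single valley along the $x_1$-axis. This layer has infinite volume, while the horn in $\R^3$ with $b(x)=x^{-3/4}$ for large $x$ is complete and has finite volume. So finite volume is neither necessary nor sufficient for explosion.
\end{example}

\begin{example}[Perforated space]
Let $\beta<1$ and $b(x)=(1+|x|^2)^{\beta/2}$. Remove from $\R^d$ disjoint closed balls whose radii, and distances to the nearest other ball, are comparable to the value of $b$ at their centres, in such a way that each $x$ is within $O(b(x))$ of a ball. The remaining domain has no narrowing end and occupies a positive proportion of space. Here $\rho$ is a small multiple of $b$. Explosion is possible if and only if $\beta<-1$. The fastest escape is $\log|Z_t|\asymp t$ for $\beta=-1$, and $|Z_t|\asymp t^{1/(1+\beta)}$ for $-1<\beta<1$.
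\end{example}

\begin{example}[A convex domain]
For $0<a\le1/100$, the set
\[
D=\bigl\{x\in\R^3:x_2>(a^{-2}x_3^2+e^{-2x_1})^{1/2}\bigr\}
\]
is smooth and convex, and contains an open cone. Since $|x_3|\le ax_2$ on $\oD$, condition (T) holds with $r=\rho(x)=4ax_2$ and $\theta=1/2$. On the path $\gamma(t)=(t,2e^{-t},0)$, $t\ge0$, we have $\rho=8ae^{-t}$ and $h\ge ae^{-t}/10$. Theorem~\ref{thm:rough} applies once $4a\le\delta$. So for every $\eps>0$ there is a smooth convex domain in which Brownian motion explodes under a reflection that stays within angle $\eps$ of the normal.
\end{example}

We comment on the origins of the tools. Describing an oblique reflection through a density goes back, in the plane, to Harrison, Landau and Shepp~\cite{hls}; Burdzy, Chen, Marshall and Ramanan~\cite{bcmr} use it to parametrize reflected Brownian motions in simply connected planar domains. The link between oblique reflection and antisymmetric coefficients is used in~\cite{tt}, and~\eqref{eq:adjoint} below is a version of the basic adjoint relation (see~\cite{kr}). Flows to infinity are the basis of T.~Lyons's criterion for transience of reversible chains~\cite{lyons}, and routing mass along geodesics is the canonical path method~\cite{ds}. The proof of Lemma~\ref{lem:div} uses exponential decay under absorption on a thick set, as in~\cite{ab}, and a quadratic partition of unity, as in the IMS localization formula~\cite{simon}.

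The paper is arranged as follows. Section~\ref{sec:general} contains an occupation bound and a zero--one law valid in any domain. Section~\ref{sec:exit} estimates exit times from small balls, and proves non-explosion and~\eqref{eq:upper}. Section~\ref{sec:construct} constructs the reflection fields and completes the proofs of both theorems. Appendix~\ref{sec:app} collects standard facts on~\eqref{eq:sde} and on smoothing.

\section{Occupation bounds and a zero--one law}\label{sec:general}

\subsection{Overview and notation}

In this section we assume only (C), and $\psi$ may be unbounded. For a matrix field $M$, let $\Div M$ be the vector with components $\sum_j\partial_jM_{ij}$, and write $M:\nabla^2=\sum_{i,j}M_{ij}\partial_i\partial_j$. Set
\[
\cL:=\tfrac12\Sigma:\nabla^2,\qquad Gf(z):=\E_z\int_0^{\taue}f(Z_t)\,\ud t .
\]
Proposition~\ref{prop:occ} bounds $G$ in terms of a solution of a first-order equation. Lemma~\ref{lem:01} lets us change the starting point, and change the coefficients on a compact set.

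\subsection{The occupation bound}

\begin{proposition}\label{prop:occ}
Let a function $m>0$, an antisymmetric matrix field $A$, and a vector field $J$ be smooth on $\oD$. Suppose that $J=0$ on $\partial D$, and
\[
\Div(m\Sigma+A)=-2J,\qquad \mu:=\Div J\ge0 .
\]
Let $\phi=\Sigma n+An/m$. Then $\int_D\mu\,Gf\le\int_Dmf$ for every Borel function $f\ge0$.
\end{proposition}

\begin{proof}
The field $An$ is tangent to $\partial D$, as $A$ is antisymmetric. Put $M=m\Sigma+A$, so that $m\cL=\frac12M:\nabla^2$ and $Mn=m\phi$. If $v\in C^2(\oD)$ has compact support and $\langle\phi,\nabla v\rangle=0$ on $\partial D$, two integrations by parts give
\begin{equation}\label{eq:adjoint}
\int_Dm\cL v=\int_D\langle J,\nabla v\rangle-\frac12\int_{\partial D}\langle Mn,\nabla v\rangle=-\int_D\mu v .
\end{equation}

It suffices to treat smooth $f\ge0$ supported in a ball $B_R:=B(0,R)$. Choose a bounded smooth open set $D'\subset D$ and a smooth inward field $\phi'$ on $\partial D'$ that agree with $D$ and $\phi$ in $B_{R+2}$. Let $Z'$ be the corresponding process. Let $\chi\ge0$ be smooth and vanish exactly on $\overline{B_R}$. For $\lambda,N>0$ the problem
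\[
\cL u-(\lambda+N\chi)u=-f\ \text{ in }D',\qquad\langle\phi',\nabla u\rangle=0\ \text{ on }\partial D',
\]
has a solution $u_N\in C^2(\overline{D'})$, by~\cite[\S6.7]{gt}. It\^o's formula gives
\[
u_N(z)=\E_z\int_0^\infty e^{-\lambda t-N\int_0^t\chi(Z'_s)\ud s}f(Z'_t)\,\ud t\ \ge\ \E_z\int_0^{T}e^{-\lambda t}f(Z_t)\,\ud t=:\underline u(z),
\]
where $T$ is the exit time from $B_R$. On the compact set $\overline{D'}\setminus B_{R+1}$ the functions $u_N$ decrease to $0$ as $N\to\infty$. Given $\omega>0$, Dini's theorem provides $N$ with $u_N<\omega$ on that set.

Take a smooth convex $\Psi$ with $\Psi=0$ on $[0,\omega]$, $0\le\Psi'\le1$, and $\Psi(s)\ge s-2\omega$. The function $v=\Psi(u_N)$, extended by zero outside $B_{R+1}$, is admissible in~\eqref{eq:adjoint}, and $\cL v\ge\Psi'(u_N)\cL u_N\ge-f$. Hence $\int\mu(\underline u-2\omega)^+\le\int\mu v\le\int mf$. Let $\omega\downarrow0$, $\lambda\downarrow0$ and $R\uparrow\infty$, and use monotone convergence.
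\end{proof}

\subsection{Changing the data on a compact set}

Call an event $\Gamma$, determined by the path before $\taue$, an \emph{escape event} if it is invariant under time shifts by $t<\taue$, and $|Z_t|\to\infty$ as $t\uparrow\taue$ on $\Gamma$.

\begin{lemma}\label{lem:01}
Let $\P_z$ and $\tilde\P_z$ correspond to coefficients that agree outside a compact set $\cK\subset\oD$. If $\Gamma$ is an escape event and $\tilde\P_z(\Gamma)=1$ for some $z\in D$, then $\P_z(\Gamma)=1$ for all $z\in\oD$.
\end{lemma}

\begin{proof}
By the strong Markov property, $u(z)=\P_z(\Gamma)$ and $\tilde u(z)=\tilde\P_z(\Gamma)$ are harmonic in $D$ for the respective generators. The strong maximum principle gives $\tilde u=1$ in $D$. The process spends zero time on $\partial D$, so $\tilde u=1$ on $\oD$.

On $\Gamma$ the path eventually avoids $\cK$. By the Markov property there is $z\in D$ from which, with positive $\tilde\P_z$-probability, $\cK$ is never hit. The two laws agree until $\cK$ is hit, so $u(z)>0$, and hence $u>0$ throughout $D$. If $T$ is the exit time from an open ball containing $\cK$, then
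\[
u(z)\ge\E_z\int_0^Te^{-t}(u\mathbf 1_D)(Z_t)\,\ud t .
\]
The right side is positive on $\cK$. It is lower semicontinuous, since the law of the process depends continuously on $z$. Thus $p:=\inf_\cK u>0$.

From any starting point, the path either hits $\cK$ or, almost surely, belongs to $\Gamma$. So $u\ge p$ on $\oD$. Let $t_k$ be the minimum of $k$ and the exit time from $B(0,k)$. L\'evy's zero--one law gives $\mathbf 1_\Gamma=\lim_ku(Z_{t_k})\ge p$, a.s.
\end{proof}

\section{Exit from small balls and the speed limit}\label{sec:exit}

Throughout this section we assume (C), (V) and (D$_1$), and put $k_\rho:=1+\sup|\nabla\rho|$. The following lemma is proved in Subsection~\ref{sec:det}.

\begin{lemma}\label{lem:geom}
There is $c_0\in(0,1/(32dk_\rho)]$ such that the following hold for $x\in\oD$.
\begin{itemize}
\item[(i)] If $y\in\oD$ and $|y-x|\le c_0\rho(x)$, then $\rho(x)/2\le\rho(y)\le2\rho(x)$ and $|\Lambda(y)-\Lambda(x)|\le\rho(x)^2$.
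\item[(ii)] If $h(x)\le4c_0\rho(x)$, then $h$ is smooth near $x$ in $\oD$, $|\nabla^2h(x)|\le4/\rho(x)$, and $h(x+t\nabla h(x))=h(x)+t$ for $0\le t\le c_0\rho(x)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:exit}
There is $a>0$ such that, for all $x\in\oD$, the exit time $T$ from $B(x,c_0\rho(x))$ satisfies $\P_x(T\ge a\rho(x)^2)\ge1/2$.
\end{lemma}

\begin{proof}
If the ball misses $\partial D$, then $L=0$ up to time $T$. Otherwise $h\le4c_0\rho$ on its intersection with $\oD$, by Lemma~\ref{lem:geom}(i). Since $\nabla h=n$ on $\partial D$, for $t\le T$ we have
\[
h(Z_t)=h(x)+N_t+\int_0^t\cL h(Z_s)\,\ud s+\int_0^t\langle\Sigma n,n\rangle(Z_s)\,\ud L_s ,
\]
where $N$ is a martingale with $[N]_t\le\kappa t$, and $|\cL h|\le C/\rho(x)$. The last term increases only when $h(Z)=0$, so Skorokhod's lemma gives $\kappa^{-1}L_t\le\sup_{s\le t}|N_s|+Ct/\rho(x)$. In both cases~\eqref{eq:sde}, boundedness of $\phi$, and Doob's inequality yield
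\[
\E_x\sup_{s\le t\wedge T}|Z_s-x|\le C\bigl(\sqrt t+t/\rho(x)\bigr),
\]
with $C$ independent of $x$. Apply Markov's inequality with $t=a\rho(x)^2$ and $a$ small.
\end{proof}

Let $\sigma_R:=\inf\{t:\Lambda(Z_t)\ge R\}$.

\begin{proposition}\label{prop:limit}
Almost surely on $\{\taue<\infty\}$, we have $|Z_t|\to\infty$ as $t\uparrow\taue$. If $D$ is complete, then $\taue=\infty$, a.s. If also~\eqref{eq:growth} holds, then so does~\eqref{eq:upper}, and for all large $R$ we have $\E_z\sigma_{2R}\ge aR/4$ whenever $\Lambda(z)\le R$.
\end{proposition}

\begin{proof}
Set $T_0=0$. Given $T_k$, put $r_k=\rho(Z_{T_k})$, and let $T_{k+1}$ be the smaller of $T_k+ar_k^2$ and the first exit time after $T_k$ from $B(Z_{T_k},c_0r_k)$. All these times precede $\taue$. Let $\xi_k$ be the indicator of $\{T_{k+1}=T_k+ar_k^2\}$, and $S_k=\sum_{j<k}r_j^2$. By Lemmas~\ref{lem:geom} and~\ref{lem:exit},
\begin{equation}\label{eq:skeleton}
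\sup_{t\le T_k}\Lambda(Z_t)\le\Lambda(z)+S_k,\qquad a\sum_{j<k}r_j^2\xi_j\le T_k\le aS_k,\qquad p_k:=\E[\xi_k\mid\mathcal F_{T_k}]\ge\tfrac12,
\end{equation}
where $(\mathcal F_t)$ is the underlying filtration.

On $\{S_\infty=\infty\}$, the conditional Borel--Cantelli lemma, applied to $(r_j^2\wedge1)\xi_j$, shows that $T_k\to\infty$, so $\taue=\infty$. On $\{S_\infty<\infty\}$ we have $r_k\to0$. As $\rho$ is positive and continuous, $|Z_t|\to\infty$ as $t\uparrow\lim_kT_k$, and this limit is finite and equal to $\taue$. On the same event $\Lambda(Z)$ is bounded, which is impossible when $D$ is complete. This proves the first two claims.

Now assume completeness and~\eqref{eq:growth}. Then $S_\infty=\infty$ and
\begin{equation}\label{eq:step}
r_k^2\le C(1+\Lambda(z)+S_k)^{1-\eta}.
\end{equation}
So $S_{k+1}/S_k\to1$, and $\sum_jr_j^4/S_{j+1}^2\le C_z\sum_jr_j^2/S_{j+1}^{1+\eta}$ is bounded by a constant. Since $S_{j+1}$ is $\mathcal F_{T_j}$-measurable, the martingale $\sum_jr_j^2(\xi_j-p_j)/S_{j+1}$ converges. Kronecker's lemma gives $\liminf_kT_k/S_k\ge a/2$, and~\eqref{eq:upper} follows from~\eqref{eq:skeleton} with $C=2/a$.

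Finally let $\Lambda(z)\le R$, and let $\nu$ be the first $k$ with $S_{k+1}\ge R$. This is a stopping time for $(\mathcal F_{T_k})$, and $T_\nu\le\sigma_{2R}$. For large $R$,~\eqref{eq:step} gives $S_\nu\ge R/2$. Hence $\E_z\sigma_{2R}\ge(a/2)\E_zS_\nu\ge aR/4$.
\end{proof}

\section{Explosion and linear growth for nearly conormal fields}\label{sec:construct}

\subsection{Prescribing the occupation density}

The next lemma is the central ingredient. Its proof is deferred to Subsection~\ref{sec:det}.

\begin{lemma}\label{lem:div}
There are $\delta_0>0$ and $C_0<\infty$, depending only on $d,\kappa,\theta$, with the following property. Assume \textup{(C)} and \textup{(T)}. Let $b$ and $g$ be smooth vector fields on $\oD$, with
\[
|\nabla\rho|+\rho|\nabla\Sigma|+\rho|b|\le\delta_0,\qquad\|g\|:=\sup\rho|g|<\infty .
\]
Then there are a function $v$ and an antisymmetric matrix field $A$, smooth on $\oD$, such that $N=v\Sigma+A$ satisfies
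\[
\Div N+Nb=g,\qquad|v|+|A|\le C_0\|g\| .
\]
\end{lemma}

\begin{proposition}\label{prop:prescribe}
For every $\eps>0$ there is $\delta=\delta(d,\kappa,\theta,\eps)\in(0,1/(d+4))$ with the following property. Assume \textup{(C)}, \textup{(T)} and~\eqref{eq:slow}. Let $m_0>0$ be locally Lipschitz and let $J$ be a smooth vector field on $\oD$, vanishing on $\partial D$, such that
\[
\rho|\nabla\log m_0|\le(d+3)\delta,\qquad\rho|J|\le m_0,\qquad\Div J\ge0 .
\]
Then there is a field of obliqueness at most $\eps$ for which
\[
\int_D(\Div J)\,Gf\le\frac3\delta\int_Dm_0f\quad\text{for all Borel }f\ge0 .
\]
\end{proposition}

\begin{proof}
Smoothing $\log m_0$ (Appendix~\ref{sec:app}), we find a smooth $m_1$ with $m_0/\delta\le m_1\le2m_0/\delta$ such that $b:=\nabla\log m_1$ has $\rho|b|\le2(d+3)\delta$. Put
\[
g=-\Div\Sigma-\Sigma b-2J/m_1,
\]
so that $\|g\|\le C(d,\kappa)\delta$. If $\delta$ is small, Lemma~\ref{lem:div} gives $N=v\Sigma+A$ with $|v|+|A|\le\frac12\min(1,\eps)$, and
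\[
\Div\bigl(m_1(\Sigma+N)\bigr)=m_1(\Div\Sigma+\Sigma b+\Div N+Nb)=-2J .
\]
Apply Proposition~\ref{prop:occ} with $m=m_1(1+v)\le3m_0/\delta$ and the antisymmetric field $m_1A$. The tangential part of the reflection is $An/(1+v)$, of norm at most $\eps$.
\end{proof}

From now on $\delta$ is the constant of Proposition~\ref{prop:prescribe}.

\subsection{Flows and weights}\label{sec:flows}

In this subsection we assume (C), (T) and~\eqref{eq:slow}. Note that $h<\rho$, by (T). Let $\ell(x,y)$ be the distance in $\oD$ for the length element $\ud s/\rho$, and define
\[
w_y(x):=e^{-(d+3)\delta\ell(x,y)} .
\]
On a path of length $s$ from $y$ we have $\rho\le\rho(y)+\delta s$, so $\ell(x,y)\ge\delta^{-1}\log(1+\delta|x-y|/\rho(y))$. Hence $\ell$-balls are bounded, $\ell$-geodesics exist, and
\begin{equation}\label{eq:volume}
\int_De^{-(d+1)\delta\ell(x,y)}\,\ud x\le C\delta^{-d}\rho(y)^d .
\end{equation}

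Fix a smooth probability density $\beta$ supported in $B(0,1)$ and bounded below by a positive constant on $B(0,1/2)$. For $y\in D$, set
\[
\beta_y(x):=r^{-d}\beta\bigl((x-y)/r\bigr),\qquad r=h(y)/2 .
\]
On the support of $\beta_y$ we have $\ell(\cdot,y)\le1$ and $\rho(y)/2\le\rho\le2\rho(y)$. Let $\gamma$ be a path in $D$ parametrized by arc length, and let $r(s)=h(\gamma(s))/2$. For almost every $s$, define the vector field
\[
j_s(x):=\beta_{\gamma(s)}(x)\Bigl(\gamma'(s)+\frac{r'(s)}{r(s)}\bigl(x-\gamma(s)\bigr)\Bigr).
\]
Differentiation shows that
\begin{equation}\label{eq:continuity}
\Div j_s=-\partial_s\beta_{\gamma(s)},\qquad|j_s|\le2\beta_{\gamma(s)} .
\end{equation}
So if $\gamma$ runs from $y$ to $y'$, the smooth field $\int j_s\,\ud s$ has divergence $\beta_y-\beta_{y'}$. If $\gamma$ tends to infinity, the supports of the $\beta_{\gamma(s)}$ leave every bounded set, so this field is again smooth, and has divergence $\beta_{\gamma(0)}$. In both cases it vanishes on $\partial D$.

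\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Take
\[
J=\int_0^\infty j_s\,\ud s,\qquad m_0(x)=C\int_0^\infty\frac{\rho(\gamma(s))}{h(\gamma(s))^d}\,w_{\gamma(s)}(x)\,\ud s .
\]
By~\eqref{eq:continuity}, $\rho|J|\le m_0$ for a suitable $C=C(d)$. By~\eqref{eq:volume},
\[
\int_Dm_0\le C\delta^{-d}\int_\gamma\rho^{d+1}h^{-d}\,\ud s<\infty .
\]
In particular $m_0$ is finite at some point. It is therefore finite everywhere, and inherits from the $w_y$ the bound $\rho|\nabla\log m_0|\le(d+3)\delta$. Proposition~\ref{prop:prescribe} with $f=1$ gives a field for which $\int\beta_{\gamma(0)}(z)\,\E_z\taue\,\ud z<\infty$.

On a ball with closure in $D$, the function $z\mapsto\E_z\taue$ is the sum of the bounded mean exit time and an increasing limit of non-negative $\cL$-harmonic functions. By Harnack's inequality~\cite[\S9.8]{gt}, it is either finite on the whole ball or infinite on the whole ball. As $D$ is connected, it is finite throughout $D$.
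\end{proof}

\subsection{Explosion in incomplete domains}\label{sec:incomplete}

For the rest of the proof of Theorem~\ref{thm:main} we assume (C) and (D$_1$)--(D$_3$), and fix $\eps$. Constants may now depend on $D$, $\rho$, $\Sigma$ and $\eps$.

We first modify the data so that~\eqref{eq:slow} holds everywhere. Choose a non-empty compact $\cK_0\subset\oD$ outside which $A_0|\nabla\rho|\le\delta/8$. Let $e(x)$ be the length of the shortest path in $\oD$ from $x$ to $\cK_0$. The function
\[
\max\Bigl\{A_0\rho(x),\ \max_{\cK_0}A_0\rho-\tfrac\delta8e(x)\Bigr\}
\]
is constant on $\cK_0$, equals $A_0\rho$ outside a compact set, and has gradient at most $\delta/8$. Smoothing gives a function $\trho$ with
\[
A_0\rho\le\trho\le C\rho,\qquad|\nabla\trho|\le\delta/2 .
\]
By (D$_2$), $\trho$ satisfies (T). From here on, $\ell$ and $w_y$ are defined using $\trho$.

By (D$_3$), $\trho|\nabla\Sigma|\le\delta/4$ outside a compact set. Composing a smoothing of $\ell(o,\cdot)$ with a slowly decreasing cut-off function, we obtain a compactly supported smooth $\zeta:\oD\to[0,1]$, equal to $1$ on that set, with $\trho|\nabla\zeta|$ as small as we wish. Then $\tilde\Sigma:=\zeta I+(1-\zeta)\Sigma$ satisfies (C), and $(\trho,\tilde\Sigma)$ satisfies~\eqref{eq:slow}. If $\Sigma$ is constant we take $\tilde\Sigma=\Sigma$ instead. Given a tangent field $\psi$, let $\tilde\P_z$ be the law for $(\tilde\Sigma,\tilde\Sigma n+\psi)$, and $\P_z$ the law for $(\Sigma,\Sigma n+\psi)$. Lemma~\ref{lem:01} applies to this pair.

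We also need to move paths away from the boundary. Define
\[
\cC:=\{x\in D:h(x)\ge c_0\rho(x)/2\},\qquad P(x):=x+\bigl(c_0\rho(x)-h(x)\bigr)^+\nabla h(x),
\]
with $P(x)=x$ when $h(x)\ge c_0\rho(x)$. By Lemma~\ref{lem:geom}, $P$ maps $\oD$ into $\cC$, has local Lipschitz constant at most $4$, and moves $x$ along a segment in $\oD$ of length at most $c_0\rho(x)$. This segment lies in $\cC$ if $x\in\cC$. Thus applying $P$ to a path increases its $\rho$-length and its $\ell$-length by at most a constant factor. On $\cC$, the functions $h$, $\rho$ and $\trho$ are comparable.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\gamma^0$ tend to infinity and have finite $\rho$-length. Since $|\nabla(\rho^2)|\le2k_\rho\rho$, the width is bounded on $\gamma^0$. So $\gamma=P\circ\gamma^0$ also tends to infinity, and
\[
\int_\gamma\trho^{\,d+1}h^{-d}\,\ud s\le C\int_{\gamma^0}\rho\,\ud s<\infty .
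\]
Theorem~\ref{thm:rough} gives $\psi$ with $|\psi|\le\eps$ for which $\taue$ has finite mean under $\tilde\P_z$, for all $z\in D$. This settles the case of constant $\Sigma$ and $z\in D$. By Proposition~\ref{prop:limit}, the escape event $\{\taue<\infty,\ |Z_t|\to\infty\}$ has $\tilde\P_z$-probability one, and Lemma~\ref{lem:01} finishes the proof.
\end{proof}

\subsection{Linear growth in complete domains}

Assume now that $D$ is complete and that~\eqref{eq:growth} holds. To obtain an almost sure lower bound we need exponential moments. These will come from a flow that has sources everywhere.

Put $\Lambda_*=R_*+\Lambda$ and $q=\Lambda_*^{\eta-1}$. Since $|\nabla\Lambda|\le\rho$, condition~\eqref{eq:growth} allows us to fix $R_*\ge1$ so large that
\begin{equation}\label{eq:q}
\trho|\nabla\log q|\le\delta,\qquad\trho^{\,2}q\le C,\qquad|\Lambda_*(x)^\eta-\Lambda_*(y)^\eta|\le C\ell(x,y).
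\end{equation}
The first of these and~\eqref{eq:volume} give
\begin{equation}\label{eq:qvolume}
\int_Dq(y)w_x(y)\,\ud y\le Cq(x)\rho(x)^d .
\end{equation}

\begin{lemma}\label{lem:sources}
There are $m_0$ and $J$ satisfying the hypotheses of Proposition~\ref{prop:prescribe} for $(\trho,\tilde\Sigma)$, a point $y_0\in D$, and constants $c,C>0$ such that
\[
\Div J\ge\beta_{y_0}+cqm_0\ \text{ on }\oD,\qquad\int_{\{\Lambda\le2R\}}m_0\le Ce^{CR^\eta}\ \text{ for }R\ge1 .
\]
\end{lemma}

\begin{proof}
\emph{The weight.} Let $\gamma^0$ be a $\rho$-geodesic ray from $o$, with $\Lambda(\gamma^0(t))=t$. The image under $P$ of $\gamma^0[0,t]$ has $\rho$-length at most $Ct$. By Lemma~\ref{lem:geom}(i) and~\eqref{eq:growth}, $\Lambda(P\gamma^0(t))\ge t/2-C$. So the path $\gamma=P\circ\gamma^0$, parametrized by arc length, tends to infinity and satisfies
\begin{equation}\label{eq:ray}
\Lambda_*(\gamma(s))\asymp1+\lambda(s),\qquad\lambda(s):=\int_0^s\rho(\gamma(u))\,\ud u .
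\end{equation}
Write $y_0=\gamma(0)$, $\rho_s=\rho(\gamma(s))$ and $q_s=q(\gamma(s))$. For $\alpha\in(0,1)$, set
\[
F(s)=\exp\Bigl(\alpha\int_0^sq_u\rho_u\,\ud u\Bigr),\qquad m_0(x)=\int_0^\infty F(s)\rho_s^{1-d}w_{\gamma(s)}(x)\,\ud s .
\]
By~\eqref{eq:ray}, $\log F(s)\le C\alpha\Lambda_*(\gamma(s))^\eta$, with $C$ independent of $\alpha$. By the last bound in~\eqref{eq:q}, we can fix $\alpha$ so small that, whenever $\Lambda(x)\le2R$,
\[
\log F(s)+\alpha\Lambda_*(\gamma(s))^\eta\le CR^\eta+\delta\ell(x,\gamma(s)).
\]
Then~\eqref{eq:volume} and~\eqref{eq:ray} yield
\[
\int_{\{\Lambda\le2R\}}m_0\le Ce^{CR^\eta}\int_0^\infty e^{-\alpha\Lambda_*(\gamma(s))^\eta}\rho_s\,\ud s\le Ce^{CR^\eta}.
\]
As before, $m_0$ is finite everywhere and $\trho|\nabla\log m_0|\le(d+3)\delta$.

We build $J$ from three flows. The first runs along the ray, the second brings mass from $\cC$ to the ray, and the third brings mass from the boundary layer to $\cC$.

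\emph{Along the ray.} Let $J_1=\int_0^\infty F(s)j_s\,\ud s$. By~\eqref{eq:continuity}, $\rho|J_1|\le Cm_0$ and
\begin{equation}\label{eq:J1}
\Div J_1=\beta_{y_0}+\alpha\int_0^\infty F(s)q_s\rho_s\,\beta_{\gamma(s)}\,\ud s .
\end{equation}

\emph{Towards the ray.} For $y,y'\in\cC$, select measurably an $\ell$-geodesic from $y$ to $y'$. Apply $P$ to it, and add the segments from $y$ to $P(y)$ and from $P(y')$ to $y'$. This gives a path in $\cC$. Let $J_{y,y'}$ be its flow, as in Subsection~\ref{sec:flows}, so that $\Div J_{y,y'}=\beta_y-\beta_{y'}$. The support of $J_{y,y'}$ lies within bounded $\ell$-distance of the geodesic, and only a piece of the geodesic of bounded $\ell$-length contributes at any given $x$. Hence $|J_{y,y'}(x)|\le C\rho(x)^{1-d}$, and $J_{y,y'}(x)=0$ unless $\ell(y,x)+\ell(x,y')\le\ell(y,y')+C$. Consequently
\[
w_{y'}(y)\,|J_{y,y'}(x)|\le C\rho(x)^{1-d}\,w_x(y)\,w_{y'}(x).
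\]
Define
\[
J_2=\int_0^\infty F(s)\rho_s^{1-d}\int_\cC q(y)w_{\gamma(s)}(y)\,J_{y,\gamma(s)}\,\ud y\,\ud s .
\]
By~\eqref{eq:qvolume} and~\eqref{eq:q}, $\rho|J_2|\le C\rho^2qm_0\le Cm_0$. The same estimate, with extra powers of $1/\rho$, holds for the derivatives of the integrand. So $J_2$ is smooth, and it vanishes on $\partial D$.

If $h(x)\ge c_0\rho(x)$, then every $y\in B(x,h(x)/8)$ lies in $\cC$ and has $\beta_y(x)\ge c\rho(x)^{-d}$, and $qm_0$ is comparable at $x$ and $y$. Using this for the sources and~\eqref{eq:qvolume} for the sinks, we get
\begin{equation}\label{eq:J2}
\Div J_2\ge cqm_0\mathbf 1\{h\ge c_0\rho\}-C\int_0^\infty F(s)q_s\rho_s\,\beta_{\gamma(s)}\,\ud s .
\end{equation}

\emph{Out of the boundary layer.} Since $\rho|\nabla\log(qm_0)|\le(d+4)\delta\le1$, there is a smooth $f\asymp qm_0$ with $\rho|\nabla\log f|\le2$. Let $\chi$ be smooth, with $\chi(t)=t$ on $[0,c_0]$ and $\chi=0$ on $[2c_0,\infty)$. The field $J_3=f\rho\,\chi(h/\rho)\nabla h$ is smooth, vanishes on $\partial D$, and has $\rho|J_3|\le Cm_0$. Where $h\le c_0\rho$, Lemma~\ref{lem:geom}(ii) gives
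\[
\Div J_3=f\bigl(1+h\Delta h+h\langle\nabla h,\nabla\log f\rangle\bigr)\ge f(1-4dc_0-2c_0)\ge f/2 .
\]
Elsewhere $\Div J_3\ge-Cf$.

Put $J=J_1+a_2J_2+a_3J_3$. Choose $a_2>0$ small enough that the last term of~\eqref{eq:J1} absorbs the negative term of~\eqref{eq:J2}, and then choose $a_3>0$ much smaller than $a_2$. This gives $\Div J\ge\beta_{y_0}+cqm_0$. Finally, multiply $m_0$ by a constant so that $\trho|J|\le m_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
In view of Proposition~\ref{prop:limit}, only~\eqref{eq:lower} remains. Apply Proposition~\ref{prop:prescribe} to $(\trho,\tilde\Sigma)$ and the pair from Lemma~\ref{lem:sources}. We work with the resulting process, started with density $\beta_{y_0}$, and write $G$ for its Green operator. Proposition~\ref{prop:limit} applies to this process as well.

Let $m=3m_0/\delta$. For $V=c_1q$ with a small constant $c_1>0$, we have $(\beta_{y_0}+Vm)G\le m$ as measures. By induction, the measures $\nu_0=\beta_{y_0}G$ and $\nu_{k+1}=(\beta_{y_0}+V\nu_k)G$ are all at most $m$. By the Markov property, they are the partial sums obtained on expanding the exponential on the left of
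\[
\E\int_0^\infty e^{U_t}f(Z_t)\,\ud t\le\int_Dmf,\qquad U_t:=\int_0^tV(Z_s)\,\ud s ,
\]
so this inequality holds for all Borel $f\ge0$. Take $f=\mathbf 1\{\Lambda\le2R\}$. For large $R$ the right side is at most $e^{C_1R^\eta}$, for some constant $C_1$, and $Gf\ge aR/4\ge1$ on $\{\Lambda\le R\}$ by Proposition~\ref{prop:limit}. The strong Markov property at
\[
\varsigma_R:=\inf\{t:\Lambda(Z_t)\le R,\ U_t\ge(C_1+1)R^\eta\}
\]
therefore gives $\P(\varsigma_R<\infty)\le e^{-R^\eta}$. By the Borel--Cantelli lemma there is a finite random $R_0$ such that
\[
U_t\le(C_1+1)\max\{R_0,\Lambda(Z_t)+1\}^\eta\quad\text{for all }t .
\]
On the other hand,~\eqref{eq:upper} gives a constant $C_2$ such that $\sup_{s\le t}\Lambda_*(Z_s)\le C_2t$ for all large $t$. Hence $U_t\ge c_1C_2^{\eta-1}t^\eta$ for all large $t$. Comparing the two bounds, we find a constant $c>0$ for which $\liminf_t\Lambda(Z_t)/t\ge c$, a.s.

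The event $\{\taue=\infty,\ \liminf_t\Lambda(Z_t)/t\ge c\}$ is an escape event, and it has $\tilde\P_z$-probability one for some $z\in D$. Lemma~\ref{lem:01} now gives~\eqref{eq:lower}.
\end{proof}

\subsection{Deterministic calculations and estimates}\label{sec:det}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
By (D$_1$), the principal curvatures at $z\in\partial D$ are at most $1/\rho(z)$ in absolute value. Along paths in $\partial D$ from $z$ of length at most $\rho(z)/(2k_\rho)$ we have $\rho\ge\rho(z)/2$, so the curvatures there are at most $2/\rho(z)$. Hence there is $c'\in(0,1/4)$, depending only on $k_\rho$ and $d$, such that a piece of $\partial D$ through $z$ is a graph of slope at most $1$ over the tangent disc of radius $c'\rho(z)$. At each point of this graph, the two balls of (D$_1$) contain vertical segments of length $\rho(z)/2$ above and below the point. So, in the cylinder about $z$ with radius and half-height $c'\rho(z)$, the set $\oD$ is exactly the region on and above the graph. Take $c_0=\min\{c'/4,1/(32dk_\rho)\}$.

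For (i) it is enough to join $x$ to $y$ in $\oD$ by a path of length at most $2|x-y|$. If the segment from $x$ to $y$ misses $\partial D$, use it. Otherwise let $z$ be its first point on $\partial D$. Then $\rho(z)\ge\rho(x)/2$, so $x$ and $y$ lie in the cylinder about $z$. Raising the segment to the graph wherever it passes below gives the required path.

For (ii), let $z$ be a nearest boundary point to $x$. Again $\rho(z)\ge\rho(x)/2$, so $h(x)+c_0\rho(x)\le\rho(z)/2$. The inner ball shows that $z$ is the unique nearest boundary point to $z+tn(z)$ for $0\le t\le\rho(z)/2$. Together with the curvature bound, this shows that $h$ is smooth near $x$, with $\nabla h(x)=n(z)$ and $|\nabla^2h(x)|\le2/\rho(z)$; see~\cite[\S14.6]{gt}. The claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:div}]
Constants in this proof depend only on $d,\kappa,\theta$. The idea is to solve $\Sigma:\nabla^2H=g$ with absorption outside the domain, and to build $N$ from the first derivatives of $H$.

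\emph{Step 1: thinness of sublevel sets.} Let $r>0$ and $y\in\R^d$, and let $E$ be a measurable subset of $\{x\in\oD:\rho(x)\le r\}$. By (T) and the Vitali covering lemma, there are disjoint balls in $B(y,2r)$, each having a proportion at least $\theta$ outside $D$, whose five-fold dilates cover $E\cap B(y,r)$. As $|\partial D|=0$, it follows that $|E\cap B(y,r)|\le5^d\theta^{-1}|B(y,2r)\setminus E|$. Therefore $|B(y,2r)\setminus E|\ge2c_2r^d$, for a constant $c_2>0$.

Extend $\rho,\Sigma,b,g$ smoothly to an open set $U\supset\oD$. Shrinking $U$, we may assume that the bounds in (C) and in the statement hold on $U$ up to a factor $2$, and that $\int_{U\setminus\oD}\rho^{-d}\le c_2$. Then every measurable $O\subset\{x\in U:\rho(x)\le r\}$ satisfies
\begin{equation}\label{eq:thick}
|B(y,2r)\setminus O|\ge c_2r^d\quad\text{for all }y\in\R^d .
\end{equation}

\emph{Step 2: a single scale.} We claim that there is a constant $\omega>0$ with the following property. If $O\subset U$ is open, satisfies~\eqref{eq:thick}, and $\Sigma$ has oscillation at most $\omega$ on $O$, then there is a linear map $f\mapsto H$ from $L^\infty(\R^d)$ to $W^{2,2d}_{\rm loc}(\R^d)$ such that
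\begin{equation}\label{eq:single}
\Sigma:\nabla^2H=f\ \text{ a.e.\ on }O,\qquad\|\nabla H\|_\infty\le Cr\|f\|_\infty .
\end{equation}
By scaling, assume $r=1$. Let $S$ be the value of $\Sigma$ at some point of $O$, let $X$ be the diffusion on $\R^d$ with generator $S:\nabla^2$, and put $V=\mathbf 1_{\R^d\setminus O}$. Write $\|f\|_*=\sup_y\|f\|_{L^{2d}(B(y,1))}$. The Gaussian transition density,~\eqref{eq:thick} and H\"older's inequality give, for all $x$,
\[
\E_x\int_0^1V(X_t)\,\ud t\ge c,\qquad\E_x\int_0^1|f(X_t)|\,\ud t\le C\|f\|_* .
\]
The first bound implies $\E_x\exp(-\int_0^1V(X_t)\ud t)\le1-c/2$. By the Markov property at integer times, the function
\[
\mathcal Rf(x):=-\E_x\int_0^\infty e^{-\int_0^tV(X_s)\ud s}f(X_t)\,\ud t
\]
satisfies $\|\mathcal Rf\|_\infty\le C\|f\|_*$. It solves $(S:\nabla^2-V)\mathcal Rf=f$. The interior $L^p$ estimate~\cite[Theorem~9.11]{gt} and Sobolev embedding then yield
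\[
\|\nabla^2\mathcal Rf\|_*+\|\nabla\mathcal Rf\|_\infty\le C\|f\|_* .
\]
If $\omega$ is small, the operator $Qf=\mathbf 1_O\,(\Sigma-S):\nabla^2\mathcal Rf$ has norm at most $1/2$ for $\|\cdot\|_*$. Then $H=\mathcal R(I+Q)^{-1}f$ satisfies~\eqref{eq:single}.

\emph{Step 3: an identity.} For a vector field $H$, put $(\nabla H)_{ik}=\partial_kH_i$ and
\[
\cM H:=(\Div H)\Sigma+(\nabla H)\Sigma-\bigl((\nabla H)\Sigma\bigr)^\top .
\]
This is a scalar multiple of $\Sigma$ plus an antisymmetric matrix. With summation over repeated indices,
\[
(\Div\cM H)_i=\partial_j\bigl(\Sigma_{ij}\partial_kH_k+\Sigma_{jk}\partial_kH_i-\Sigma_{ik}\partial_kH_j\bigr).
\]
The second derivatives of $H$ arising from the first and third terms cancel. Thus
\begin{equation}\label{eq:identity}
\Div\cM H=\Sigma:\nabla^2H+\mathcal B(\nabla\Sigma,\nabla H),
\end{equation}
where $\mathcal B$ is a fixed bilinear map.

\emph{Step 4: combining the scales.} The map $\Theta=(\log\rho,\Sigma)$ on $U$ takes values in a finite-dimensional space, and $|\nabla\Theta|\le C\delta_0/\rho$. Cover that space by a lattice of congruent open cubes $Q_k$ of diameter at most $\min(\omega,1)$, with bounded overlap. Choose smooth functions $\zeta_k$, compactly supported in $Q_k$, with $\sum_k\zeta_k^2=1$ and $|\nabla\zeta_k|\le C$. Put
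\[
\chi_k=\zeta_k\circ\Theta,\qquad O_k=\Theta^{-1}(Q_k),\qquad r_k=\sup_{O_k}\rho ,
\]
discarding those $k$ for which $O_k$ is empty. On $O_k$ we have $r_k/e\le\rho\le r_k$ and $|\nabla\chi_k|\le C\delta_0/\rho$. By Step~1, Step~2 applies to $O_k$ with $r=r_k$.

Consider the Banach space of measurable vector fields $f$ on $U$ with norm $\|f\|=\operatorname{ess\,sup}\rho|f|$. For such an $f$, let $H_k$ be obtained by applying Step~2 to each component of $\chi_kf$, extended by zero. Then $\|\nabla H_k\|_\infty\le C\|f\|$. The locally finite sum
\[
Tf:=\sum_k\chi_k\,\cM H_k
\]
has the form $v\Sigma+A$, with $A$ antisymmetric and $|v|+|A|\le C\|f\|$. By~\eqref{eq:single} and~\eqref{eq:identity},
\[
\Div Tf+(Tf)b=f+Ef,\qquad Ef:=\sum_k\Bigl[(\cM H_k)(\nabla\chi_k+\chi_kb)+\chi_k\mathcal B(\nabla\Sigma,\nabla H_k)\Bigr].
\]
We have $\|Ef\|\le C\delta_0\|f\|$. Fix $\delta_0$ so that $C\delta_0\le1/2$. Then $f=(I+E)^{-1}g$ exists, and $N=Tf$ satisfies the required equation and bound.

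It remains to check smoothness. Suppose that $f\in W^{j,2d}_{\rm loc}(U)$, which is true for $j=0$. On $O_k$ the field $H_k$ solves an elliptic equation with smooth coefficients and right side $\chi_kf$. So $H_k\in W^{j+2,2d}_{\rm loc}(O_k)$, by~\cite[Theorem~9.19]{gt}. The field $Ef$ involves only first derivatives of $H_k$, multiplied by smooth functions whose supports in $U$ lie in $O_k$. Hence $f=g-Ef\in W^{j+1,2d}_{\rm loc}(U)$. By induction $f$, $v$ and $A$ are smooth on $U\supset\oD$.
\end{proof}

\appendix
\section{Existence, uniqueness, and smoothing}\label{sec:app}

In a bounded smooth domain, with Lipschitz $\Sigma^{1/2}$ and a smooth field $\phi$ pointing strictly inwards, equation~\eqref{eq:sde} has a pathwise unique strong solution for all time~\cite[Theorem~4.3]{ls}. The solution is strong Markov, and its law depends continuously on the starting point~\cite{ls,sv}. Given $R$, we obtain a bounded smooth open set agreeing with $D$ in $B(0,R)$ by intersecting $D$ with a larger ball whose boundary is transversal to $\partial D$, and rounding off the edge. The field $\phi$ extends to its boundary by a partition of unity. By uniqueness, the solutions for different $R$ agree until they leave the smaller ball, and so define $Z$ up to $\taue$. This localization is carried out in~\cite[Appendix~A]{mmw} and~\cite{mv}.

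Near $\partial D$ the process $h(Z)$ is a continuous semimartingale whose quadratic variation grows at rate at least $1/\kappa$. By the occupation times formula, $Z$ spends zero Lebesgue time on $\partial D$.

We have also used the following standard approximation. Let $f$ be locally Lipschitz on $\oD$, with $|\nabla f|\le a$ almost everywhere, and let $a$ and $e$ be positive continuous functions. Then there is a smooth $\tilde f$ on $\oD$ with $|\tilde f-f|\le e$ and $|\nabla\tilde f|\le2a$. To construct it, take a locally finite partition of unity. On each patch, mollify $f$ at a sufficiently small scale, after a small inward translation if the patch meets $\partial D$, and then sum.

\end{document}
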